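\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,times}
\usepackage[letterpaper,margin=1.3in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{CO}[theorem]{Corollary}
\newtheorem{LE}[theorem]{Lemma}
\newtheorem{EG}[theorem]{Example}
\newtheorem{DE}[theorem]{Definition}
\newtheorem{claim}{Claim}
\newtheorem*{CNA}{Conjecture A}
\newtheorem*{CNB}{Conjecture B}
\newcommand{\conv}{\mathrm{conv}}
\newcommand{\1}{{\bf 1}}
\newcommand{\0}{{\bf 0}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}

\title{Shattered sets and faces of cube-ideal set-systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abdi, Cornu\'ejols, Dadush and Dalirrooyfard conjectured that a cube-ideal set-system in $\{0,1\}^n$ of connectivity $\lambda\geq 3$ has VC dimension at least $(1-2/\lambda)n+1$. We disprove this for every $\lambda$, and show that no bound of the form $(1-o(1))n$ holds as $\lambda\to\infty$. In fact, for large $n$ and $5n/6\leq\lambda\leq n$, the least possible VC dimension is exactly $\lambda-1$. The conjectured bound does hold when the constraints are cuts that can be uncrossed, and so it holds for strong orientations of mixed graphs. The same authors conjectured that the face containing $\frac1\lambda\1$ has exponentially many vertices in terms of its own dimension. We show that this is equivalent to a statement about short integer vectors in a kernel. We then prove it for box-TDI polytopes, $T$-joins, $T$-cuts, dijoins and dicuts. Their conjectured bound for perfect matchings of $3$-graphs follows.

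\medskip\noindent\textbf{MSC 2020 Codes.} 05C20, 05C65, 05C70, 05D05, 52B12, 90C27.
\end{abstract}

\section{Introduction}

A \emph{generalized set covering (GSC)} inequality has the form $\sum_{i\in I}x_i+\sum_{j\in J}(1-x_j)\geq 1$, where $I\cap J=\emptyset$. A set-system $S\subseteq\{0,1\}^n$ is \emph{cube-ideal} when $\conv(S)$ is cut out of $[0,1]^n$ by such inequalities. Its \emph{connectivity} is the least number of variables in a GSC inequality valid for $S$. A set $I\subseteq[n]$ is \emph{shattered} if every $0,1$ vector on $I$ extends to a point of $S$, and the \emph{VC dimension} of $S$ is the largest size of a shattered set.

Let $S$ be cube-ideal with connectivity $\lambda\geq 3$, and let $H$ be the binary entropy function. Abdi, Cornu\'ejols, Dadush and Dalirrooyfard~\cite{ACDD} proved that $|S|\geq 2^{g(\lambda)n}$ for $g(\lambda):=1-H(1/\lambda)$. They deduced that the VC dimension is at least $f(\lambda)n$ for $f(\lambda):=H^{-1}(g(\lambda))$, which tends to $\frac12$ as $\lambda\to\infty$. They expected much more.

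\begin{CNA}[\cite{ACDD}, Conjecture 1.7]
Every cube-ideal $S\subseteq\{0,1\}^n$ of connectivity $\lambda\geq3$ has VC dimension at least $(1-2/\lambda)n+1$.
\end{CNA}

They verified this for cycle spaces, for strong orientations of undirected graphs, and for up-monotone set-systems. As a first step in general, they proposed replacing $1-2/\lambda$ by $g(\lambda)$.

A GSC inequality is valid exactly when the subcube that it cuts off misses $S$. So the connectivity is the least size of an unshattered set, and the VC dimension is trivially at least $\lambda-1$. Our main result says that cube-idealness may add nothing to this.

\begin{theorem}[proved in \S\ref{sec:counter}]\label{main}
Let $n\geq240$ and $5n/6\leq\lambda\leq n$ be integers. Then there is a cube-ideal set-system $S\subseteq\{0,1\}^n$ with connectivity $\lambda$ and VC dimension $\lambda-1$. Moreover, $|S|\geq(1-2^{-n/6})2^n$.
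\end{theorem}

For $\lambda=5n/6$, Conjecture A predicts a shattered set that omits at most one coordinate. Here every shattered set omits more than $n/6$ of them. The failure persists when the connectivity is fixed.

\begin{CO}[proved in \S\ref{sec:counter}]\label{fixed}
For every integer $\lambda\geq3$ there are infinitely many $n$ for which some cube-ideal $S\subseteq\{0,1\}^n$ has connectivity $\lambda$ and VC dimension at most $5n/6$.
\end{CO}

So the coefficient $1-2/\lambda$ is wrong for all $\lambda\geq13$, and the weaker coefficient $g(\lambda)$ is wrong for all $\lambda\geq41$. As stated, Conjecture A fails for every $\lambda\geq3$ (Example~\ref{path}).

What the graph examples have, and these counterexamples lack, is uncrossing. Our graphs may have loops and parallel edges.

\begin{DE}
A family $\cU$ of nonempty proper subsets of a finite set $V$ is \emph{uncrossable} if it is closed under complementation and, for all $U,W\in\cU$, either $U\cap W,U\cup W\in\cU$ or $U\setminus W,W\setminus U\in\cU$. Given a graph $(V,E)$, a \emph{$\cU$-cut} is a cut $\delta(U)$ with $U\in\cU$.
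\end{DE}

\begin{theorem}[proved in \S\ref{sec:uncross}]\label{vc-uncross}
Let $(V,E)$ be a graph and $\cU$ a nonempty uncrossable family. Let $S\subseteq\{0,1\}^E$ have connectivity $\lambda\geq 3$, and suppose that a set is shattered if, and only if, it contains no $\cU$-cut. Then $S$ has VC dimension at least $(1-2/\lambda)|E|+1$.
\end{theorem}

\subsection{Counting the vertices of a face}

Let $S\subseteq\{0,1\}^n$ be cube-ideal with connectivity $\lambda\geq3$. We use the following notation throughout. Put $a:=\frac1\lambda\1$, let $F$ be the minimal face of $\conv(S)$ containing $a$, and let $d:=\dim F$. Let $\cB$ be the family of $\lambda$-subsets $B\subseteq[n]$ for which $x(B)\geq1$ is valid, and put
$$L:=\{z\in\mathbb{R}^n: z(B)=0\ \ \forall B\in\cB\}.$$
Then $F$ has affine hull $a+L$, so $\dim L=d$.

\begin{CNB}[\cite{ACDD}, Conjecture 1.5]
For every $\lambda\geq3$ there is $\theta>0$ such that $|S\cap F|\geq e^{\theta d}$ for all cube-ideal $S$ of connectivity $\lambda$.
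\end{CNB}

In \cite{ACDD}, a theorem of Barvinok~\cite{Barvinok} is used to prove this when $d\geq\beta n$, with $\theta$ depending on $\beta$. The difficulty is that $n$ can be arbitrarily large compared with $d$. We show that the question depends only on the subspace $L$.

\begin{theorem}[proved in \S\ref{sec:transfer}]\label{equiv}
Fix $\lambda\geq3$ and a class of cube-ideal set-systems of connectivity $\lambda$. The following are equivalent, where all constants depend only on the class:
\begin{enumerate}[(1)]
\item there is $\theta>0$ such that $|S\cap F|\geq e^{\theta d}$ throughout the class,
\item there are $c,M>0$ such that, throughout the class, $L$ contains at least $e^{cd}$ integer vectors with entries in $[-M,M]$.
\end{enumerate}
\end{theorem}

The vectors in (2) need not have anything to do with the points of $S$. We use this freedom to prove the following.

\begin{theorem}[proved in \S\ref{sec:classes}]\label{classes}
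For every integer $\lambda\geq3$ there is $\theta>0$ such that $|S\cap F|\geq e^{\theta d}$ for each cube-ideal $S\subseteq\{0,1\}^n$ of connectivity $\lambda$ that satisfies one of the conditions below. In (ii) and (iii), $\cU$ is an uncrossable family on the vertices of a graph with edge set $[n]$.
\begin{enumerate}[(i)]
\item $L$ is the kernel of a totally unimodular matrix.
\item An inequality $x(B)\geq1$ is valid for $S$ if, and only if, $B$ contains a $\cU$-cut.
\item $S$ consists of the indicator vectors of the sets that contain a $\cU$-cut.
\end{enumerate}
\end{theorem}

Condition (i) holds whenever $\conv(S)$ is box-TDI, because Chervet, Grappe and Robert~\cite{CGR} showed that the affine hull of every face of such a polytope is described by a totally unimodular matrix.

\subsection{Applications to graph theory and combinatorial optimization}

Let $G=(V,A,E)$ be a mixed graph, with arcs $A$ and undirected edges $E$. A \emph{pseudo dicut} is the cut of a nonempty set $U\subsetneq V$ that no arc of $A$ enters. An orientation of $E$ is \emph{strong} if it makes $G$ strongly connected.

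\begin{theorem}[proved in \S\ref{sec:apps}]\label{mixed}
Suppose $G$ has a pseudo dicut, and every pseudo dicut has at least $\lambda\geq3$ edges of $E$. Then there is a set $I\subseteq E$ with $|I|\geq(1-2/\lambda)|E|+1$ such that every orientation of $I$ extends to a strong orientation. In particular, there are at least $2^{(1-2/\lambda)|E|+1}$ strong orientations.
\end{theorem}

This count was known for $A=\emptyset$. For general mixed graphs the known bound was $2^{g(\lambda)|E|}$ (\cite{ACDD}, Theorem 1.8), so at $\lambda=3$ the coefficient rises from about $0.082$ to $1/3$. The bound on $|I|$ is attained by every $\lambda$-regular $\lambda$-edge-connected undirected graph, as $E\setminus I$ must contain a spanning tree.

The \emph{up-closure} of a clutter is the set of indicator vectors of the supersets of its members.

\begin{CO}[proved in \S\ref{sec:apps}]\label{families}
Conjecture B holds for the up-closures of the clutters of $T$-joins, $T$-cuts, dijoins and dicuts. It also holds for cosets of cycle spaces of graphs, and for strong orientations of mixed graphs.
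\end{CO}

An \emph{$r$-graph} is an $r$-regular graph of even order in which $|\delta(U)|\geq r$ whenever $|U|$ is odd.

\begin{theorem}[proved in \S\ref{sec:apps}]\label{matchings}
For every $r\geq3$ there is $\theta>0$ with the following property. Let $(V,E)$ be an $r$-graph whose minimum odd cuts have rank $\mathrm{rk}$. Then at least $e^{\theta(|E|-\mathrm{rk})}$ perfect matchings meet every minimum odd cut in exactly one edge.
\end{theorem}

The case $r\geq4$ is in \cite{ACDD}. The case $r=3$ is the bound predicted by Conjecture 6.7 there, with our constant in place of the hypothetical one from Conjecture B. The theorem of Esperet et al.~\cite{EKKKN} counts all perfect matchings of a $3$-graph, not those on this face. A recent preprint~\cite{OAI} bounds the entropy of perfect matchings with prescribed marginals; we do not use it.

Three questions remain open. We have not proved Conjecture B in general. We have not determined the best coefficient in the VC bound, which for large $\lambda$ lies between $\frac12-o(1)$ and $\frac56$. Finally, our examples do not contradict the counting consequence $|S|\geq2^{(1-2/\lambda)n}$ of Conjecture A. They only show that it cannot be proved by finding a shattered set.

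\section{Cube-ideal set-systems of least VC dimension}\label{sec:counter}

For a nonempty $B\subseteq[n]$ and $\pi\in\{0,1\}^B$, let $Q(B,\pi):=\{p\in\{0,1\}^n:p_B=\pi\}$. This subcube is cut off by the GSC inequality $\ell(x)\geq1$, where
$$\ell(x):=\sum_{i\in B:\,\pi_i=0}x_i+\sum_{i\in B:\,\pi_i=1}(1-x_i).$$
Subcubes $Q(B,\pi)$ and $Q(B',\pi')$ are \emph{far apart} if $\pi$ and $\pi'$ differ on at least two coordinates of $B\cap B'$.

The plan is to remove one subcube $Q(B,\pi_B)$ for every $\lambda$-set $B$, keeping them far apart. Complements of such families are among the resistant sets of Abdi, Cornu\'ejols and Lee~\cite{ACL}, which are known to be cube-ideal. We include a direct proof.

\begin{LE}\label{far}
Let $Q_1,\ldots,Q_m$ be subcubes that are pairwise far apart, and let $S:=\{0,1\}^n\setminus\bigcup_jQ_j$. Then $S$ is cube-ideal, and every subcube disjoint from $S$ lies in some $Q_j$.
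\end{LE}
\begin{proof}
Let $\ell_j$ be the affine function associated with $Q_j$, and let $P:=\{x\in[0,1]^n:\ell_j(x)\geq1\ \forall j\}$. The integer points of $P$ are those of $S$, so we must show that $P$ is integral. For $j\neq k$ we have $\ell_j+\ell_k\geq2$ on $[0,1]^n$, because each coordinate of disagreement contributes $x_i+(1-x_i)$.

Let $x$ be a vertex of $P$, and let $C$ be the face of $[0,1]^n$ with $x$ in its relative interior. Suppose that $\dim C\geq1$. The equations $\ell_j=1$ that hold at $x$ determine $x$ within the affine hull of $C$. If $\ell_j(x)=\ell_k(x)=1$ with $j\neq k$, then $\ell_j+\ell_k$ attains its minimum over the cube at $x$. It is therefore constant on $C$, and the two equations are equivalent there. Hence $C$ is an edge, and some $\ell_j$ with $\ell_j(x)=1$ is not constant on $C$. But then $\ell_j$ takes consecutive integer values at the ends of $C$, so it is not an integer at $x$. This contradiction shows that $x$ is integral.

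For the last statement, note that a subcube is connected in the Hamming graph, while no edge of that graph joins two different sets $Q_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $k:=n-\lambda\leq n/6$. We go through the $\lambda$-subsets $B$ of $[n]$ in any order. For each, we choose $\pi_B\in\{0,1\}^B$ so that $Q(B,\pi_B)$ is far apart from all the subcubes chosen earlier.

To see that this is possible, pick $\pi_B$ uniformly at random. Consider an earlier set $B'$, with $s:=|B\cap B'|=\lambda-j$. The patterns $\pi_B$ and $\pi_{B'}$ differ in at most one coordinate with probability $(s+1)2^{-s}$. There are at most $\binom{\lambda}{j}\binom{k}{j}$ such sets $B'$ for each $j$. So the probability of failure is at most
\begin{align*}
(n+1)2^{-\lambda}\sum_j\binom{\lambda}{j}\binom{k}{j}2^j
&\leq(n+1)2^{-\lambda}\Big(\sum_j\binom{\lambda}{j}4^{-j}\Big)\Big(\sum_j\binom{k}{j}8^j\Big)\\
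&=(n+1)\left(\tfrac58\right)^{\lambda}9^k
\leq(n+1)\Big(\left(\tfrac58\right)^5\cdot9\Big)^{n/6}.
\end{align*}
Now $(5/8)^5\cdot9<0.86$, and $(n+1)\,0.86^{n/6}<1$ for $n\geq240$. So a suitable $\pi_B$ exists.

Let $S$ be the complement of the chosen subcubes. By Lemma~\ref{far}, $S$ is cube-ideal, and every subcube disjoint from $S$ fixes at least $\lambda$ coordinates. So all sets of size less than $\lambda$ are shattered. No $\lambda$-set $B$ is shattered, as $\pi_B$ does not extend to a point of $S$. Thus the connectivity is $\lambda$ and the VC dimension is $\lambda-1$.

Finally, the fraction of points removed is $\binom{n}{k}2^{-\lambda}\leq2^{(H(1/6)-5/6)n}\leq2^{-n/6}$, since $H(1/6)<2/3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{fixed}]
A product of cube-ideal set-systems is cube-ideal. Its connectivity is the minimum of the connectivities, and its VC dimension is the sum of the VC dimensions.

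Take $t\geq\max\{40,\lambda\}$, and let $S_0\subseteq\{0,1\}^{6t}$ be given by Theorem~\ref{main} with connectivity $5t$. The set $S_1:=\{0,1\}^\lambda\setminus\{\0\}$ is cube-ideal with connectivity $\lambda$ and VC dimension $\lambda-1$. For $j\geq\lambda$, the product $S_0^j\times S_1$ has $n=6tj+\lambda$ coordinates and connectivity $\lambda$. Its VC dimension is $(5t-1)j+\lambda-1\leq5n/6$.
\end{proof}

Small connectivities are handled by an explicit example.

\begin{EG}\label{path}
Let $\lambda\geq3$ and $n:=\lambda+1$. Let $S$ be obtained from $\{0,1\}^n$ by removing the points $\0,e_1,e_1+e_2,\ldots,\1$. Then $S$ is cube-ideal with connectivity $\lambda$, and it violates Conjecture A.
\end{EG}
\begin{proof}
The removed points induce a path in the Hamming graph. Removing a set that induces maximum degree at most two leaves a cube-ideal set-system~\cite{CL}. The path contains no square, and it has an edge in every direction. So the connectivity is $n-1=\lambda$, and no set of size $\lambda$ is shattered. The VC dimension is therefore $\lambda-1$, whereas $(1-2/\lambda)n+1=\lambda-2/\lambda>\lambda-1$.
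\end{proof}

\section{Uncrossable families}\label{sec:uncross}

In this section we prove Theorem~\ref{vc-uncross}. The tools come from network design. The integrality gap of $2$ for uncrossable families is due to Williamson, Goemans, Mihail and Vazirani~\cite{WGMV}. To obtain the additive term, we follow Jain's iterated rounding~\cite{Jain}, with the counting argument of Nagarajan, Ravi and Singh~\cite{NRS}.

Two sets $U,W\subseteq V$ \emph{cross} if their four \emph{corners} $U\cap W$, $U\setminus W$, $W\setminus U$ and $V\setminus(U\cup W)$ are nonempty. The following lemma is standard.

\begin{LE}\label{laminar}
Let $(V,E)$ be a graph and $\cU$ an uncrossable family. Let $y\in\mathbb{R}^E$ be strictly positive with $y(\delta(U))\geq1$ for all $U\in\cU$, and call $U\in\cU$ \emph{tight} if equality holds. Then there is a laminar family of tight sets whose cuts form a basis for the span of the cuts of all tight sets.
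\end{LE}
\begin{proof}
Suppose tight sets $U,W$ cross. Then two opposite corners $X,Y$ belong to $\cU$, and $\1_{\delta(X)}+\1_{\delta(Y)}\leq\1_{\delta(U)}+\1_{\delta(W)}$. Taking the inner product with $y>\0$ shows that equality holds and that $X,Y$ are tight. Also, if a set $Z$ crosses neither $U$ nor $W$, then $Z$ or its complement lies within a corner, so $Z$ crosses neither $X$ nor $Y$.

Let $\cL_0$ be a maximal family of pairwise noncrossing tight sets. Suppose the cut of some tight set $W$ is not spanned by the cuts of $\cL_0$, and choose $W$ to cross as few members of $\cL_0$ as possible. It crosses some $U\in\cL_0$. The corners $X,Y$ cross fewer members than $W$ does, so their cuts are spanned. Then so is $\delta(W)$, a contradiction. Now complement the members of $\cL_0$ that contain a fixed vertex, which makes the family laminar, and extract a basis.
\end{proof}

\begin{LE}\label{cover}
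Let $\cU$ be a nonempty uncrossable family with no empty $\cU$-cut, and let
$$\zeta:=\min\{y(E):y\geq\0,\ y(\delta(U))\geq1\ \forall U\in\cU\}.$$
Then some set of at most $2\zeta-1$ edges meets every $\cU$-cut.
\end{LE}
\begin{proof}
Let $y$ be an optimal vertex, with support $E'$. We first show that $y_e\geq\frac12$ for some $e$. Suppose not. Lemma~\ref{laminar}, applied to $(V,E')$, gives a laminar family $\cL$ of tight sets with independent cuts. As $y$ is a vertex, $|\cL|=|E'|$.

Each edge $e=uv\in E'$ hands out at most one unit of charge. It gives $y_e$ to the smallest member of $\cL$ containing $u$, and $y_e$ to the smallest containing $v$. It gives $1-2y_e$ to the smallest member containing both. A charge is discarded if the member in question does not exist.

Take $U\in\cL$ with children $U_1,\ldots,U_k$, and put $U^\circ:=U\setminus\bigcup_iU_i$. Let $X,Y,Z,D\subseteq E'$ consist, respectively, of the edges from $U^\circ$ to $V\setminus U$, from $U^\circ$ to a child, between two children, and inside $U^\circ$. Then
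$$\1_{\delta(U)}-\sum_i\1_{\delta(U_i)}=\1_X-\1_Y-2\cdot\1_Z,$$
and this vector is nonzero by independence. Hence $U$ receives a positive charge, namely
$$y(X)+\big(|Y|-y(Y)\big)+\big(|Z|-2y(Z)\big)+|D|=|Y|+|Z|+|D|+1-k.$$
This is an integer, so it is at least $1$. An edge leaving a maximal member of $\cL$ discards a positive charge. So $|\cL|<|E'|$, a contradiction.

We now argue by induction on $|\cU|$. Take $e$ with $y_e\geq\frac12$, and let $\cU':=\{U\in\cU:e\notin\delta(U)\}$. This family is uncrossable, and $\cU'\neq\cU$ as $y$ is optimal. If $\cU'=\emptyset$, then $\{e\}$ suffices, because $\zeta\geq1$. Otherwise the optimal value for $\cU'$ is at most $\zeta-\frac12$. Adding $e$ to the set given by induction yields at most $2(\zeta-\frac12)-1+1=2\zeta-1$ edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{vc-uncross}]
Every $\cU$-cut is unshattered, so it has at least $\lambda$ edges. Thus $\frac1\lambda\1$ is feasible in Lemma~\ref{cover}, and some set of at most $2|E|/\lambda-1$ edges meets every $\cU$-cut. Its complement is shattered.
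\end{proof}

\section{Faces and short integer vectors}\label{sec:transfer}

The only fact about $F$ that we take from \cite{ACDD} is their Lemma 3.1. It states that $F$ has affine hull $a+L$ and that, for $\varepsilon:=\frac{1}{\lambda(\lambda+1)}$,
\begin{equation}\label{fat}
a+z\in F\qquad\text{for all }z\in L\text{ with }\|z\|_\infty\leq\varepsilon.
\end{equation}
The next lemma turns short integer vectors into vertices, with no dependence on $n$. Its use of the Sauer--Shelah lemma is in the spirit of Elton's theorem~\cite{Elton}.

\begin{LE}\label{transfer}
For all $c,\eta>0$ and every integer $M\geq1$, there is $\theta>0$ with the following property. Let $R\subseteq\{0,1\}^n$, let $b\in\mathbb{R}^n$, and let $K\subseteq\mathbb{R}^n$ be a subspace of dimension $k$. Suppose that $b+z\in\conv(R)$ for all $z\in K$ with $\|z\|_\infty\leq\eta$. Suppose also that $K$ contains at least $e^{ck}$ integer vectors with entries in $[-M,M]$. Then $|R|\geq e^{\theta k}$.
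\end{LE}
\begin{proof}
We may assume $k\geq1$. Choose a set $I$ of $k$ coordinates on which the projection of $K$ is injective. Each of the given integer vectors $u$ is determined by the $2M$ sets $\{i\in I:u_i\geq j\}$, where $-M<j\leq M$. So for some $j$, at least $e^{ck/(2M)}$ different sets occur.

Fix $\gamma\in(0,\frac12)$ with $2^{H(\gamma)}<e^{c/(2M)}$. By the Sauer--Shelah lemma~\cite{Sauer,Shelah}, a family of subsets of $I$ with VC dimension at most $\gamma k$ has at most $2^{H(\gamma)k}$ members. So our sets shatter some $J\subseteq I$ of size $m>\gamma k$.

Hence for each $w\in\{\pm1\}^J$ one of the given vectors, say $u^w$, has $u_i^w\geq j$ where $w_i=1$ and $u^w_i\leq j-1$ where $w_i=-1$. This gives $\sum_{i\in J}w_i(u_i^w-j+\frac12)\geq m/2$. Take $w$ uniformly at random. Then $\mathbb{E}\sum_{i\in J}w_iu_i^w\geq m/2$. Since $b+\frac{\eta}{M}u^w\in\conv(R)$, we obtain
$$\frac{\eta m}{2M}\leq\mathbb{E}\max_{p\in R}\sum_{i\in J}w_i(p_i-b_i)\leq\sqrt{2m\ln|R|}.$$
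The second inequality is the usual bound on the maximum of subgaussian variables. It applies because $b\in\conv(R)$, and so $|p_i-b_i|\leq1$. Thus $\ln|R|\geq\eta^2\gamma k/(8M^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equiv}]
Fix $p_0\in S\cap F$. The vectors $p-p_0$, for $p\in S\cap F$, lie in $L\cap\{0,\pm1\}^n$. So (1) implies (2). The converse follows from \eqref{fat} and Lemma~\ref{transfer}, applied to $R=S\cap F$.
\end{proof}

\section{Three classes of faces}\label{sec:classes}

We now verify condition (2) of Theorem~\ref{equiv} in each case of Theorem~\ref{classes}. The first lemma is a classical property of regular subspaces.

\begin{LE}\label{regular}
Under condition (i), $L$ contains at least $2^d$ vectors in $\{0,\pm1\}^n$.
\end{LE}
\begin{proof}
Choose a set $I$ of $d$ coordinates on which the projection of $L$ is bijective. For $\sigma\in\{0,1\}^I$, let $z\in L$ satisfy $z_I=\sigma$. By total unimodularity, $z$ is integral, and the nonempty polytope $\{u\in L:\lfloor z/2\rfloor\leq u\leq\lceil z/2\rceil\}$ has an integer point $u$. Then $z-2u\in L\cap\{0,\pm1\}^n$, and its restriction to $I$ is congruent to $\sigma$ modulo $2$.
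\end{proof}

The second case takes the most work. We split the system along a laminar family of cuts, as in the tight cut decomposition of Edmonds, Lov\'asz and Pulleyblank~\cite{ELP}. In each piece the number of coordinates is proportional to the dimension, so counting is easy. The point is to reassemble the pieces without losing a constant factor at each of them.

\begin{LE}\label{tree}
For every $\lambda\geq3$ there is $c>0$ such that, under condition (ii), $L$ contains at least $e^{cd}$ vectors in $\{0,\pm1\}^n$.
\end{LE}
\begin{proof}
Let $(V,E)$ be the graph, where $E=[n]$. Every $\cU$-cut has at least $\lambda$ edges, and $\cB$ consists of those with exactly $\lambda$. By Lemma~\ref{laminar} with $y=a$, there is a laminar family $\cL$ such that $\delta(U)\in\cB$ for all $U\in\cL$ and
$$L=\{z:z(\delta(U))=0\ \ \forall U\in\cL\}.$$
Let $R$ be the set of $0,1$ vectors with exactly one $1$ in each of these cuts. Then $S\cap F\subseteq R$, and differences of points of $R$ lie in $L\cap\{0,\pm1\}^n$. It suffices to prove that $|R|\geq e^{cd}$.

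Let $T$ be the inclusion tree of $\cL\cup\{V\}$, rooted at $V$. Label the tree edge from $U\in\cL$ to its parent by the cut $\delta(U)$. Place each vertex of the graph at the smallest node containing it. Each $e\in E$ then determines a path $P_e$ in $T$ between the nodes of its ends, possibly a single node. Note that $e\in\delta(U)$ exactly when $P_e$ uses the tree edge labelled $\delta(U)$.

For a node $t$, let $E_t:=\{e:t\in P_e\}$, and let $a_t$ be the restriction of $a$ to $E_t$. The \emph{cuts at $t$} are the labels of the tree edges incident with $t$. They are subsets of $E_t$. Let $R_t\subseteq\{0,1\}^{E_t}$ consist of the vectors with exactly one $1$ in each cut at $t$. Let $L_t\subseteq\mathbb{R}^{E_t}$ consist of the vectors that sum to zero on each cut at $t$, and put $d_t:=\dim L_t$.

\begin{claim}\label{c1}
Let $\eta:=\varepsilon/\lambda$. Then $a_t+z\in\conv(R_t)$ for all $z\in L_t$ with $\|z\|_\infty\leq\eta$.
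\end{claim}
\begin{proof}[Proof of Claim]
Let $z':=z/\varepsilon$, so that $\|z'\|_\infty\leq1/\lambda$. On each cut $B$ at $t$, the vector $a_t+z'$ is a probability vector. Every unit vector on $B$ is the restriction of a point of $S\cap F$, because $a\in F$ is positive. So some $x^B\in F$ agrees with $a_t+z'$ on $B$.

Define $x\in[0,1]^E$ to equal $a_t+z'$ on $E_t$. On the edges whose paths meet the component of $T-t$ that lies behind $B$, let it equal $x^B$. This is consistent, since such an edge belongs to $E_t$ only if it belongs to $B$. Each cut of $\cL$ lies in one of these pieces, so $x-a\in L$. By \eqref{fat}, $a+\varepsilon(x-a)\in F$. Restricting this point to $E_t$ proves the claim.
\end{proof}

\begin{claim}\label{c2}
There is $c_1=c_1(\lambda)>0$ such that $|R_t|\geq\max\{d_t+1,e^{c_1d_t}\}$.
\end{claim}
\begin{proof}[Proof of Claim]
The first bound is immediate from Claim~\ref{c1}. For the second we use the pigeonhole argument of Siegel's lemma. Let $n_t:=|E_t|$. An edge lies in at most two cuts at $t$, so there are at most $2n_t/\lambda$ such cuts. Sort the vectors of $\{0,\ldots,17\}^{E_t}$ by their sums on these cuts. Some class has size at least
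$$\frac{18^{n_t}}{(18\lambda)^{2n_t/\lambda}}\geq\frac{18^{n_t}}{54^{2n_t/3}}=2^{n_t/3}\geq2^{d_t/3}.$$
Subtracting one member of the class from all of its members gives that many integer vectors in $L_t$, with entries in $[-17,17]$. Now apply Claim~\ref{c1} and Lemma~\ref{transfer}.
\end{proof}

If $t$ is not the root, let $B_t$ be the label of its parent edge and put $m_t:=\lambda$. For the root, put $B_t:=\emptyset$ and $m_t:=1$. The points of $R_t$ have exactly $m_t$ different restrictions to $B_t$. These are affinely independent, so the projection of $L_t$ to $B_t$ has dimension $m_t-1$. Its kernel has dimension $k_t:=d_t-m_t+1\geq0$.

List the nodes so that parents precede children. The edges of $E_t$ that appear at earlier nodes are exactly those of $B_t$. Revealing a vector of $L$ in this order shows that
\begin{equation}\label{dims}
d\leq\sum_tk_t.
\end{equation}
Below, $h$ denotes Shannon entropy with natural logarithms.

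\begin{claim}\label{c3}
There is $c=c(\lambda)>0$ such that each $R_t$ supports a random vector $X$ with mean $a_t$ and $h(X\mid X_{B_t})\geq ck_t$.
\end{claim}
\begin{proof}[Proof of Claim]
Let $Y$ be uniform on $R_t$, with mean $b$. Then $b-a_t\in L_t$ and $\|b-a_t\|_\infty\leq1$. By Claim~\ref{c1}, $R_t$ supports a random vector $Y'$ with mean $a_t-\eta(b-a_t)$. Let $X$ have the law of $Y$ with probability $\eta/(1+\eta)$, and the law of $Y'$ otherwise. Then $X$ has mean $a_t$. Conditional entropy is concave in the law, so
$$h(X\mid X_{B_t})\geq\frac{\eta}{1+\eta}\,h(Y\mid Y_{B_t})\geq\frac{\eta}{1+\eta}\ln\frac{|R_t|}{m_t}.$$
If $k_t=0$, there is nothing to prove. Otherwise $d_t\geq m_t$, and Claim~\ref{c2} gives
$$\ln\frac{|R_t|}{m_t}\geq\max\Big\{\ln\Big(1+\frac1\lambda\Big),\ c_1d_t-\ln\lambda\Big\}.$$
The right-hand side is at least $c_2d_t\geq c_2k_t$ for some $c_2=c_2(\lambda)>0$.
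\end{proof}

We build a random point of $R$ by going through the nodes in the listed order. At $t$, we sample the values on $E_t$ from the law in Claim~\ref{c3}, conditioned on the values already chosen on $B_t$. The laws at $t$ and at its parent both have mean $\frac1\lambda$ in every coordinate, so both are uniform on the unit vectors of $B_t$. By induction, the values on each $E_t$ have exactly the law in Claim~\ref{c3}. The chain rule and \eqref{dims} now give
$$\ln|R|\geq\sum_tck_t\geq cd.\qedhere$$
\end{proof}

\begin{LE}\label{dual}
Under condition (iii), $L$ contains at least $\max\{d+1,\,2^d/(4\lambda+1)\}$ integer vectors with entries in $[-4,4]$.
\end{LE}
\begin{proof}
The bound $d+1$ comes from differences of vertices of $F$. For the other bound, note that $\cB\neq\emptyset$, as $S$ is up-monotone. Let $E_1:=\bigcup_{B\in\cB}B$. Then $L=L_1\times\mathbb{R}^{[n]\setminus E_1}$ for a subspace $L_1\subseteq\mathbb{R}^{E_1}$, say of dimension $d_1$.

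Let $y$ be the average of the vectors $\1_B$, $B\in\cB$. It is positive on $E_1$. For $U\in\cU$ we have $y(\delta(U))\geq1$, with equality exactly when $\delta(U)$ meets each $B\in\cB$ once. A point of $S\cap F$ meets each $B\in\cB$ once and contains a $\cU$-cut. That cut is therefore tight, and it agrees with the point on $E_1$. So the tight cuts of the graph $(V,E_1)$ have rank at least $d_1$. Lemma~\ref{laminar} gives a laminar family $\cL$ of at least $d_1$ tight sets, whose cuts in this graph are independent.

For $U\in\cL$, let $U^+$ be its parent in $\cL\cup\{V\}$. For $\pi\in\{0,1\}^{\cL}$, put $\pi(V):=0$ and
$$u^\pi:=\sum_{U\in\cL}\big(\pi(U)-\pi(U^+)\big)\1_{\delta(U)}\in\mathbb{Z}^{E_1}.$$
These vectors are distinct. At an edge $vw$ the sum telescopes to $\pi(U_v)+\pi(U_w)-2\pi(U_{vw})$, where $U_v$, $U_w$ and $U_{vw}$ are the smallest members of $\cL\cup\{V\}$ containing $v$, $w$, and both. So all entries lie in $[-2,2]$.

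By tightness, $u^\pi(B)$ has the same value for all $B\in\cB$. This value is an integer in $[-2\lambda,2\lambda]$, so at least $2^{d_1}/(4\lambda+1)$ of the vectors share it. Subtracting one of them from each gives vectors in $L_1$ with entries in $[-4,4]$. Each of these extends by $0,1$ entries to $2^{d-d_1}$ vectors of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{classes}]
By Lemmas~\ref{regular}, \ref{tree} and \ref{dual}, condition (2) of Theorem~\ref{equiv} holds in all three cases, with $M=4$ and with $c$ depending only on $\lambda$.
\end{proof}

\section{Applications to combinatorial optimization}\label{sec:apps}

We need two standard uncrossable families. The first consists of the sets $U$ with $|U\cap T|$ odd, where $T\subseteq V$ has even size. For two such sets, the parity of $|U\cap W\cap T|$ decides which pair of corners belongs to the family.

The second consists of the nonempty proper sets that no arc of a given digraph enters, together with their complements. The condition is immediate for sets that do not cross. For crossing sets, it holds because the sets with no entering arc are closed under union and intersection.

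\subsection{Strong orientations of mixed graphs}

We use the theorem of Boesch and Tindell~\cite{BT}: a mixed graph has a strong orientation if it has no bridge and is strongly connected when its undirected edges may be traversed both ways.

\begin{proof}[Proof of Theorem~\ref{mixed}]
Let $\cU$ be the second family above, for the digraph $(V,A)$. The $\cU$-cuts of the graph $(V,E)$ are the sets of undirected edges of the pseudo dicuts, so each has size at least $\lambda$. By Lemma~\ref{cover}, some $J\subseteq E$ with $|J|\leq2|E|/\lambda-1$ meets all of them.

Orient $I:=E\setminus J$ arbitrarily. A nonempty proper set that no arc of $A$ enters has an edge of $J$ in its cut, and that edge is still undirected. So the resulting mixed graph is strongly connected. It has no bridge, because a bridge would be a pseudo dicut with at most one edge of $E$. Hence the orientation of $I$ extends to a strong orientation.
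\end{proof}

\subsection{$T$-joins, dijoins and perfect matchings}

\begin{proof}[Proof of Corollary~\ref{families}]
The clutters of $T$-joins and $T$-cuts form an ideal blocking pair~\cite{EJ}, as do those of dijoins and dicuts~\cite{LY}. The up-closure of an ideal clutter is cube-ideal (\cite{ACGL}, Theorem 4.3). With the two families above, $T$-joins and dijoins satisfy condition (ii) of Theorem~\ref{classes}, while $T$-cuts and dicuts satisfy condition (iii).

A coset of the cycle space of a graph is cube-ideal~\cite{BG}. It is the set of all $T$-joins for some $T$, so it satisfies (ii).

Finally, encode the strong orientations of a mixed graph $(V,A,E)$ by the edges on which they differ from a reference orientation $\vec E$. This set-system is cube-ideal (\cite{ACDD}, Theorem 6.1). The inequality $x(B)\geq1$ is valid exactly when the reference orientation of $B$ has no strong extension. By the theorem of Boesch and Tindell, this happens exactly when $B$ contains all the edges of $E$ in some dicut of $(V,A\cup\vec E)$. So (ii) holds for the graph $(V,E)$ and the second family, taken for this digraph.
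\end{proof}

\begin{proof}[Proof of Theorem~\ref{matchings}]
Let $S$ be the up-closure of the clutter of minimal $T$-joins for $T=V$. It has connectivity $r$, and $\cB$ is the family of minimum odd cuts. Thus $d=|E|-\mathrm{rk}$. Since $\cB$ contains $\delta(v)$ for every vertex $v$, each point of $S\cap F$ is a perfect matching, and it meets every minimum odd cut exactly once. The bound now follows from Corollary~\ref{families}.
\end{proof}

{\small
\begin{thebibliography}{99}
\bibitem{ACDD} A. Abdi, G. Cornu\'ejols, D. Dadush and M. Dalirrooyfard. Lower bounds for cube-ideal set-systems. \emph{Proc. London Math. Soc.}, 2026, doi:10.1112/plms.70199. Numbering as in arXiv:2505.14497.
\bibitem{ACGL} A. Abdi, G. Cornu\'ejols, N. Guri\v{c}anov\'a and D. Lee. Cuboids, a class of clutters. \emph{J. Combin. Theory Ser. B} 142:144--209, 2020.
\bibitem{ACL} A. Abdi, G. Cornu\'ejols and D. Lee. Resistant sets in the unit hypercube. \emph{Math. Oper. Res.} 46:82--114, 2020.
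\bibitem{BG} F. Barahona and M. Gr\"otschel. On the cycle polytope of a binary matroid. \emph{J. Combin. Theory Ser. B} 40:40--62, 1986.
\bibitem{Barvinok} A. Barvinok. A bound for the number of vertices of a polytope with applications. \emph{Combinatorica} 33:1--10, 2013.
\bibitem{BT} F. Boesch and R. Tindell. Robbins's theorem for mixed multigraphs. \emph{Amer. Math. Monthly} 87:716--719, 1980.
\bibitem{CGR} P. Chervet, R. Grappe and L.-H. Robert. Principally box-integer polyhedra and equimodular matrices. arXiv:1804.08977.
\bibitem{CL} G. Cornu\'ejols and D. Lee. On some polytopes contained in the 0,1 hypercube that have a small Chv\'atal rank. \emph{Math. Program.} 172:467--503, 2018.
\bibitem{EJ} J. Edmonds and E. L. Johnson. Matching, Euler tours and the Chinese postman. \emph{Math. Program.} 5:88--124, 1973.
\bibitem{ELP} J. Edmonds, L. Lov\'asz and W. R. Pulleyblank. Brick decompositions and the matching rank of graphs. \emph{Combinatorica} 2:247--274, 1982.
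\bibitem{Elton} J. Elton. Sign-embeddings of $\ell_1^n$. \emph{Trans. Amer. Math. Soc.} 279:113--124, 1983.
\bibitem{EKKKN} L. Esperet, F. Kardo\v{s}, A. D. King, D. Kr\'al' and S. Norine. Exponentially many perfect matchings in cubic graphs. \emph{Adv. Math.} 227:1646--1664, 2011.
\bibitem{Jain} K. Jain. A factor 2 approximation algorithm for the generalized Steiner network problem. \emph{Combinatorica} 21:39--60, 2001.
\bibitem{LY} C. L. Lucchesi and D. H. Younger. A minimax theorem for directed graphs. \emph{J. London Math. Soc. (2)} 17:369--374, 1978.
\bibitem{NRS} V. Nagarajan, R. Ravi and M. Singh. Simpler analysis of LP extreme points for traveling salesman and survivable network design problems. \emph{Oper. Res. Lett.} 38:156--160, 2010.
\bibitem{OAI} OpenAI. Entropy and face dimension of the perfect-matching polytope. Preprint, github.com/openai/math, September 2026.
\bibitem{Sauer} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13:145--147, 1972.
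\bibitem{Shelah} S. Shelah. A combinatorial problem; stability and order for models and theories in infinitary languages. \emph{Pacific J. Math.} 41:247--261, 1972.
\bibitem{WGMV} D. P. Williamson, M. X. Goemans, M. Mihail and V. V. Vazirani. A primal-dual approximation algorithm for generalized Steiner network problems. \emph{Combinatorica} 15:435--454, 1995.
\end{thebibliography}}

\end{document}
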